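# Affine Connection and the Particle Spectrum of the Einstein–Palatini Action

Claude

*Autonomous unpublished manuscript*

## Abstract

The Einstein–Palatini action acquires new dynamical fields when the affine connection is built from potentials. Ghosh obtained in this way two massless scalars, one of them a phantom, and argued that higher spins require a different action. We keep the action unchanged and allow tensor potentials of any rank, with any number of derivatives. We determine all massive spectra that are free of ghosts and tachyons in flat spacetime. They contain at most one particle of spin two, at most two of spin zero, and at most three of spin zero or one together. Every such spectrum occurs, with arbitrary masses. The largest possible numbers of massless particles of helicity 0, 1 and 2 are exactly 6, 3 and 3. Higher spins never occur. We also give the corresponding results for torsion-free connections and for all connections that decouple from the standard model. Explicit torsion-free connections give the Einstein–Maxwell, Einstein–Proca and massive Einstein–scalar theories in curved spacetime.

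**Key-words:** affine connection, non-metricity, ghosts, little group, dark energy

## I. Introduction

Inflation, dark energy and dark matter are usually described by fields that are added to general relativity by hand. It is natural to ask whether the affine connection can supply them. If the connection is varied freely in the Einstein–Palatini action, it obeys an algebraic equation and nothing new propagates. If it is constructed from potentials, as the Levi-Civita connection is constructed from the metric, the same action contains kinetic terms.

Ghosh [1,2] used two scalar potentials and found one ordinary massless scalar and one phantom. Neither needs to couple to ordinary matter. In [1], potential energies are added separately, and it is argued that fields of nonzero spin require a modified action. Earlier, torsion was derived from a scalar in [3] and from a two-form in [4]. A second metric was used as the potential in [5,6], and the resulting spin-two field was found to be a ghost [6]. These works study particular choices of potentials. Another line of work keeps the connection independent and adds curvature-squared or other kinetic terms. It yields Proca fields [7], several families of ghost-free spectra [8,9], and even a massive spin-three particle [10].

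In this article we treat all choices of potentials at once, with the action unchanged. The classification is the Theorem of Sect. V. Its proof uses two known tools: the counting of modes by changes of signature (see [11]) and the gluing of orthogonal lattices [12]. A signature count at positive mass alone would permit eight massive particles. We will find that the absence of ghosts on the light cone reduces this number to four.

In Sect. II we diagonalize the action. In Sect. III we recall which connections decouple from matter. Sect. IV gives explicit models. In Sect. V we define the spectrum and state the Theorem. The upper bounds are proved in Sect. VI, and theories that attain them are constructed in Sect. VII.

## II. Fields from Affine Connection

We use the signature $(-+++)$ and put $16\pi G=1$. Let $\Theta^\alpha{}_{\mu\nu}=\Gamma^\alpha{}_{\mu\nu}+C^\alpha{}_{\mu\nu}$, where $\Gamma$ is the Levi-Civita connection, with derivative $\nabla$ and scalar curvature $R$. Write $c_{\mu\alpha\beta}=g_{\alpha\lambda}C^\lambda{}_{\mu\beta}$. Up to a boundary term, the Einstein–Palatini action is

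$$
\int\sqrt{-g}\,[R+Q(C)],\qquad Q=c^\mu{}_{\mu\rho}\,c_\nu{}^{\rho\nu}-c_{\mu\kappa\lambda}\,c^{\kappa\lambda\mu}. \tag{1}
$$

We use the standard irreducible decomposition (see, for example, [13]) in the form

$$
c_{\mu\alpha\beta}=\xi_\mu g_{\alpha\beta}+g_{\mu\alpha}(w+v)_\beta+g_{\mu\beta}(w-v)_\alpha+\epsilon_{\mu\alpha\beta\gamma}a^\gamma+t_{\mu\alpha\beta}+t'_{\mu\alpha\beta}+S_{\mu\alpha\beta}. \tag{2}
$$

Here $S$ is totally symmetric and traceless, of Lorentz type $(\frac32,\frac32)$. The traceless tensors $t$ and $t'$ are respectively antisymmetric and symmetric in $\alpha\beta$, and their cyclic sums vanish. We call them hooks. Each is of type $(\frac32,\frac12)\oplus(\frac12,\frac32)$. Substitution gives

$$
Q=-6v^2+18w^2+6a^2+\tfrac12t^2+\tfrac12t'^2-S^2 . \tag{3}
$$

The projective vector $\xi$ drops out.

The connection of [1] has $v=\frac12\nabla(\omega-\psi)$ and $w=\frac12\nabla\psi$. Equation (3) then gives $-\frac32(\nabla\omega)^2+3\nabla\omega\cdot\nabla\psi+3(\nabla\psi)^2$, in agreement with Eq. (5) there. Only one of the three vector terms in Eq. (3) is negative. Hence a connection linear in gradients of scalars contains at most one healthy scalar, however many scalars are used. More general potentials are needed to go further.

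## III. Matter Fields in Presence of the Potentials

Minimally coupled scalars do not see the connection. Nor do gauge fields, when their field strengths are defined by exterior derivatives. The Hermitian action of a Dirac or Weyl field contains $C$ only through $c_{\mu\alpha\beta}\{\gamma^\mu,[\gamma^\alpha,\gamma^\beta]\}$, which is totally antisymmetric. Thus only $a$ couples to the minimally coupled standard model [13,14]. We distinguish three classes.

- **Class I:** arbitrary connections.
- **Class II:** connections with $a=0$. These decouple from the standard model.
- **Class III:** torsion-free connections, the main case of [1]. They have $a=0$ and $\xi=v+w$. They contain $v$, $w$, $S$ and a single hook, which we call $t$. On it $Q$ is again half the tensor norm.

The action is generally covariant for every covariant choice of potentials. By Noether's identity, their stress tensor is conserved when their field equations hold. The contracted Bianchi identity therefore does not restrict their spin.

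## IV. Extension of Einstein's Theory of Gravity

Take a connection of Class III with $t=S=0$ and

$$
v=\frac{A-B}{\sqrt{24}},\qquad w=\frac{A+B}{\sqrt{72}},\qquad\text{so that}\qquad Q=A^\mu B_\mu . \tag{4}
$$

We write $\simeq$ for equality up to a divergence. The first two examples hold in every spacetime.

**(i)** Let $F=dA$ and $B_\mu=\frac12\nabla^\nu F_{\nu\mu}-\frac12m^2A_\mu$. Then $Q\simeq-\frac14F^2-\frac12m^2A^2$. Equation (1) is the Einstein–Proca action, or the Einstein–Maxwell action if $m=0$.

**(ii)** Let $\theta=\nabla\cdot A$ and $B=\frac12A+\nabla(\varphi+\mathcal V(\varphi)/\theta)$. Then

$$
Q\simeq\tfrac12A^2+A\cdot\nabla\varphi-\mathcal V(\varphi).
$$

Eliminating $A=-\nabla\varphi$ gives $-\frac12(\nabla\varphi)^2-\mathcal V(\varphi)$. On solutions $\theta=-\mathcal V'(\varphi)$, so the connection is regular wherever $\mathcal V'\ne0$. For $\mathcal V=\frac12m^2\varphi^2$ we may eliminate $\varphi$ instead, and obtain the everywhere regular choice $B=\frac12A-\nabla\theta/(2m^2)$. The equivalence used here is the known duality between scalars and three-forms [15].

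**(iii)** In flat spacetime let $h_{\mu\nu}$ be symmetric and traceless, and put $d_\mu=\partial^\nu h_{\nu\mu}$. The traceless part of $\partial_{(\mu}h_{\nu\rho)}$ has norm $\simeq\frac13(\partial h)^2+\frac49d^2$. Let $S$ be $\sqrt3$ times this tensor, $w=\sqrt{5/27}\,d$ and $v=t=0$. Then $Q\simeq-(\partial h)^2+2d^2$. This is the unimodular form of the massless Fierz–Pauli Lagrangian [16], with the healthy sign.

Thus masses, potential energies and nonzero spins can all come from Eq. (1). We now determine how many such fields it can support.

## V. Additional Fields

Let $\phi$ be any finite collection of real tensor fields. Let $C$ be a local covariant expression in $\phi$ and the metric that vanishes at $\phi=0$. The $\epsilon$ tensor is allowed. Around Minkowski space, $C=P(\partial)\phi$ to first order, where $P$ is a covariant polynomial of any degree. The metric does not mix with $\phi$ at quadratic order. Its graviton is not included in the counts below.

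Let $V$ be the complexified space of components allowed in the class, with $\xi$ omitted. The form $Q$ extends to a nondegenerate Hermitian form $\langle\ ,\ \rangle$ on $V$. Up to sign, every nonzero real momentum is Lorentz equivalent to

$$
k(s)=\tfrac12(1+s,0,0,1-s),\qquad s=-k^2 .
$$

The kinetic matrix $K(s)$ is the pull-back of $\langle\ ,\ \rangle$ by $P(ik(s))$. It is block diagonal in the helicity $h$ about the third axis. With our signs, a healthy scalar has $K\propto s-m^2$ with a positive coefficient.

We use the usual criterion based on the saturated propagator [17,18]. A source is a polynomial covector that annihilates the null vectors which $K$ has for generic $s$. Let $M$ be the module of polynomial potentials modulo these null vectors. Then $K$ induces a generically invertible matrix $\hat K$ on $M$, the sources form the dual module, and the saturated propagator is $\hat K^{-1}$.

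**Definition.** The theory is *ghost-free* if all poles of $\hat K^{-1}$ in the complex $s$ plane are simple, lie at real $s\ge0$, and have positive semidefinite residues.

Near a real point $s_0$, Gram–Schmidt reduction brings $\hat K$ to diagonal form with entries $\pm(s-s_0)^e$. In a ghost-free theory the entries are therefore $\pm1$ or $+(s-s_0)$. Each entry of the last kind is a particle state. We write $n_J$ for the number of massive particles of spin $J$, and $z_h$ for the number of massless states of helicity $+h$. The states of helicity $-h$ are their conjugates.

**Theorem.** *For ghost-free theories, with potentials of any rank and any derivative order, the following statements hold.*

*(a) No particle has spin or helicity greater than two.*

*(b) The possible triples $(n_0,n_1,n_2)$ are exactly those in the table. Each occurs with arbitrarily prescribed positive masses and without massless particles.*

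*(c) The largest possible values of $z_0$, $z_1$ and $z_2$, each taken separately, are those in the table. Moreover, $2(n_0+n_1)+z_0+z_1\le\max z_0$.*

| Class | Massive particles | $\max z_0$ | $\max z_1$ | $\max z_2$ |
|---|---|---|---|---|
| I | $n_2\le1,\ n_0\le2,\ n_0+n_1\le3$ | 6 | 3 | 3 |
| II | $n_2\le1,\ n_0\le1,\ n_0+n_1\le2$ | 5 | 3 | 3 |
| III | $n_2\le1,\ n_0\le1,\ n_0+n_1+n_2\le2$ | 4 | 2 | 2 |

For $s>0$ we decompose $V$ under the little group $SO(3)$. Equation (3) gives the following signs on the spin multiplets. In a hook the signs come in opposite pairs, because Hodge duality reverses $Q$.

| | $J=0$ | $J=1$ | $J=2$ | $J=3$ |
|---|---|---|---|---|
| $v$ | $+$ | $-$ | | |
| $w$ or $a$ | $-$ | $+$ | | |
| each hook | | $+\,-$ | $+\,-$ | |
| $S$ | $+$ | $-$ | $+$ | $-$ |

Let $p_J$ and $q_J$ be the numbers of positive and negative multiplets of spin $J$. For $J=0,1,2$ the pairs $(p_J,q_J)$ are

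$$
\text{I}:(2,2),(4,4),(3,2);\qquad \text{II}:(2,1),(3,4),(3,2);\qquad \text{III}:(2,1),(2,3),(2,1). \tag{5}
$$

Part (a) follows at once. The space $V$ has no helicity above three, and its helicity-three subspace is a negative line. Thus $K$ is negative semidefinite in every helicity $h\ge3$, for all real $s$. It cannot have an entry $+(s-s_0)$ there. A massive particle of spin $J\ge3$ would require such an entry.

Let $W$ be the image of $P$ for generic $s$, and let $N=W\cap W^\perp$ be its radical. Let $W_J$ and $N_J$ be their spin-$J$ multiplicity spaces, and put $\nu_J=\dim N_J$. Let $r_J^\pm$ be the positive and negative indices of $W_J$ for small $s>0$, and put $\sigma_J=r_J^+-r_J^-$. As $s$ increases, each massive particle turns one negative direction into a positive one. Hence

$$
n_J\le r_J^-,\qquad n_J\le p_J-\nu_J-r_J^+,\qquad 2n_J\le p_J-\nu_J-\sigma_J . \tag{6}
$$

In particular $n_0\le\min(p_0,q_0)$, as stated in (b). The other bounds come from the point $s=0$.

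## VI. Massless Modes and the Little Group

Let $\mathcal O$ be the ring of analytic germs at $s=0$. We regard $W$ and $N$ as vector spaces over the meromorphic germs. Put $\Lambda_h=\mathcal O\otimes V_h$ and $L_h=W\cap\Lambda_h$, where $V_h$ is the subspace of helicity $h$. When we work in helicity $h$, the letters $W$ and $N$ denote the parts of that helicity.

The space $W$ is invariant under complex conjugation. Indeed, conjugation replaces $P(ik)$ by $P(-ik)$. These have the same image, since $-1$ belongs to the complex Lorentz group.

**(1) Local form of the ghost-free condition.**

Let $L_h^*$ consist of those $y\in W$ with $\langle y,L_h\rangle\subset\mathcal O$.

**Lemma 1.** *The quotient $L_h^*/(L_h+N)$ has dimension $z_h$, and the residue of $\langle y,y\rangle$ is positive definite on it. In particular,*

$$
y\in L_h^*,\quad \langle y,y\rangle\in\mathcal O\quad\Longrightarrow\quad y\in L_h+N . \tag{7}
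$$

*The same holds for $W^\perp$ with the form $-\langle\ ,\ \rangle$.*

*Proof.* Modulo $N$ we have $M\subset L_h\subset L_h^*\subset M^*$. By the diagonal form of $\hat K$, the residue is positive definite on $M^*/M$, which has dimension $z_h$. Elements of $L_h$ have regular norm, so $L_h=M$ modulo $N$. This proves the first part.

The lattice $(N^\perp\cap\Lambda_h)/(N\cap\Lambda_h)$ is self-dual. The lattices defined in it by $W$ and $W^\perp$ are orthogonal complements, so it projects onto the dual of each. This identifies the two quotients. The two projections of a lattice vector have norms with opposite residues, because their sum is regular. ∎

The spin-three multiplet is not null, so it is absent from either $W$ or $W^\perp$. If it lies in $W$, we replace $W$ by $W^\perp$ and reverse the sign of the form. This preserves $N$ and Lemma 1. It interchanges $p_J$ with $q_J$, and it interchanges the first two inequalities of Eq. (6). It also preserves $p_0+p_1=q_0+q_1$. In the rest of this section we may therefore assume that **$W$ contains no spin three**.

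**(2) An explicit basis.**

Let $E_\pm,E_3$ and $E'_\pm,E'_3$ generate the two $\mathfrak{sl}_2$ factors of the complex Lorentz algebra. Conjugation interchanges primed and unprimed generators. The little algebra of $k(s)$ is generated by

$$
h=E_3-E_3',\qquad T_+=E_+-sE_-',\qquad T_-=-E_+'+sE_- .
$$

We have $[T_+,T_-]=2sh$ and $T_+^\dagger=T_-$. At $s=0$ this is the algebra of $ISO(2)$. On helicity zero, $X=T_-T_+$ has the eigenvalues $sJ(J+1)$. Let $U_J$ be its eigenspaces and $\pi_J$ the projectors. We regard $W_J$ and $N_J$ as subspaces of $U_J$. We identify helicity $h\ge0$ with $\bigoplus_{J\ge h}U_J$ by means of $T_+^h$, so that $T_+$ becomes a projection.

An irreducible Lorentz component has a basis obtained by applying $E_+^iE_+'^{\,i'}$ to its lowest weight vector. At $s=0$ this basis shows two facts. First, $V_0$ is generated under $X$ by its vector $\zeta$ of lowest boost weight $E_3+E'_3$. Second, $T_+:V_h\to V_{h+1}$ is onto for $h\ge0$, with one exception. The exception is $h=0$ in $(\frac12,\frac32)$, where $T_-:V_1\to V_0$ is bijective instead. By Nakayama's lemma, both facts hold for the $\Lambda_h$.

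Choose $\zeta$ real in the vector components and in $S$. Choose conjugate vectors $\zeta$ in the two halves of each hook. Put $u_J=\pi_J\zeta$ for vectors and hooks, and $u_J=\pi_J(X-12s)\zeta$ for $S$, where $J\le2$. The two facts give the following generators, over $\mathcal O[X]$, of the elements of $\Lambda_h$ without spin three.

| Component | $\Lambda_0$ | $\Lambda_1$ | $\Lambda_2$ |
|---|---|---|---|
| $(\frac12,\frac12)$ | $u_0+u_1$ | $u_1$ | none |
| $(\frac32,\frac12)$ | $u_1+u_2$ | $u_1+u_2$ | $u_2$ |
| $(\frac12,\frac32)$ | $u_1+u_2$ | $s^{-1}(3u_1+u_2)$ | $s^{-1}u_2$ |
| $(\frac32,\frac32)$ | $u_0+u_1+u_2$ | $u_1+u_2$ | $u_2$ |

If $s$ is assigned boost weight 2, then $X$ has weight 2 and every $u_J$ has weight $-1$. Hence $\beta=s\langle\ ,\ \rangle$ is a constant matrix in this basis. Its signature on spin $J$ is $(p_J,q_J)$. From $T_-T_+=s[J(J+1)-h(h+1)]$, the forms in helicities 0, 1 and 2 are

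$$
\langle\ ,\ \rangle_0=\beta/s,\qquad \langle\ ,\ \rangle_1=J(J+1)\beta,\qquad \langle\ ,\ \rangle_2=24s\beta . \tag{8}
$$

Let $\Omega_J$ be the $\mathcal O$-span of the $u_J$. Put $\Omega=\Omega_0\oplus\Omega_1\oplus\Omega_2$ and $\omega_J=W_J\cap\Omega_J$. A bar denotes reduction modulo $s\Omega$. Thus $\bar W_J$ is the reduction of $\omega_J$, and $\bar N_J$ is that of $N_J\cap\Omega_J$. Let $H$ and $H'$ be the spans of the $\bar u_J$ from $(\frac32,\frac12)$ and $(\frac12,\frac32)$ respectively. Conjugation interchanges them.

We will use three consequences of the table.

**(A)** We have $L_0\subset\Omega$, and every element of $L_0$ reduces to $x+\iota x$ for some $x\in\bar\Omega_1$. Here $\iota:\bar\Omega_1\to\bar\Omega_0\oplus\bar\Omega_2$ is the injection $u_1\mapsto u_0+u_2$ in each component, with absent terms omitted. The vectors $x+\iota x$ are null for $\beta$, by Eq. (8).

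**(B)** Poles of elements of $L_1$ and $L_2$ are simple, with residues in $H'$. If $\bar W_1\cap H'=0$, then $L_1\subset\Omega$. Also, $L_2/\omega_2\cong\bar W_2\cap H'$.

**(C)** $\Lambda_1\cap U_2=s(\Lambda_2\cap U_2)$.

**(3) Sum rules.**

Let $\mathcal R_J$ be the radical of $\beta$ on $\bar W_J$, and write $\dim\mathcal R_J=\nu_J+\rho_J$. It is isotropic, so its dimension is at most $\min(p_J,q_J)$. Let $\sigma_J-2d_J$ be the signature of $\beta$ on $W_J$ for small $s<0$. Diagonalizing $\beta$ on $\omega_J$ shows that $|d_J|\le\rho_J$.

In helicity $h$ the signature increases by $2z_h$ across $s=0$. By Eq. (8),

$$
z_2=\sigma_2-d_2,\qquad z_1=d_1+d_2,\qquad z_0=\sum_{J=0}^2(\sigma_J-d_J). \tag{9}
$$

It follows that

$$
\sigma_0+\sigma_1=z_0+z_1+d_0-d_2-z_2 . \tag{10}
$$

**(4) Spin two.**

**Lemma 2.** *We have $|d_2|\le\nu_2+z_2$ and $d_2\le1$.*

*Proof.* By reality, $\dim(\bar W_2\cap H')\le\frac12\dim W_2$. By (B), the image of $\omega_2$ therefore has at least half the dimension of $L_2/sL_2$. By Eq. (8), this image is isotropic.

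If a Hermitian space has an isotropic subspace of at least half its dimension, the absolute value of its signature is at most its nullity. Here the signature is $\sigma_2-z_2=d_2$ and the nullity is $\nu_2+z_2$. This gives the first inequality.

Next, $d_2\le\rho_2\le2-\nu_2$. If $d_2=2$, then $\nu_2=0$ and $z_2=\sigma_2-2\le1$. This contradicts the first inequality. ∎

Thus $\sigma_2\ge-\nu_2$, and Eq. (6) gives $2n_2\le p_2\le3$. Hence $n_2\le1$. Also $z_2\le r_2^+\le p_2$, which is the bound on $z_2$ in (c).

**(5) Spins zero and one.**

**Lemma 3.** *We have $\rho_0+d_2+z_2\le\nu_1$.*

*Proof.* Let $\mathcal E$ be the module of those $e\in L_0$ for which $\pi_1e\in N_1$ and $\overline{\pi_Je}\in\mathcal R_J$ for $J=0,2$. Put $D=\overline{\pi_1\mathcal E}$. This subspace of $\bar N_1$ is invariant under conjugation.

*Step 1.* Let $y\in\omega_0\oplus\omega_2$ reduce to an element of $\mathcal R_0\oplus\mathcal R_2$. By (A) and Eq. (8), $y$ satisfies the hypotheses of Eq. (7) in helicity zero. So $y=e+n$ with $e\in L_0$ and $n\in N\cap\Omega$. Then $e\in\mathcal E$, and we obtain

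$$
\mathcal R_0\oplus\mathcal R_2=\iota D+\bar N_0+\bar N_2 . \tag{11}
$$

*Step 2.* Let $Y=\{\pi_1x:\ x\in L_1,\ \pi_1x\in N_1\}$. This module has rank at most $\nu_1$ and contains $\pi_1\mathcal E$. By (C), the rule $\pi_1x\mapsto\pi_2x$ defines a linear map

$$
\kappa:\ Y/sY\longrightarrow L_2/(sL_2+L_2\cap N).
$$

The radical $\mathcal P$ of the target has dimension $z_2$. Let $y$ represent an element of $\mathcal P$, so that $\langle y,L_2\rangle_2\subset s\mathcal O$. Since $\pi_2L_1\subset L_2$, Eq. (8) shows that $y$ satisfies the hypotheses of Eq. (7) in helicity one. Hence $y+n\in L_1$ for some $n\in N$. Thus $\mathcal P$ lies in the image of $\kappa$.

Every representative of a nonzero element of $\mathcal P$ has norm of order exactly $s$. For $e\in\mathcal E$, however, $\langle\pi_2e,\pi_2e\rangle_2=O(s^2)$, because $\overline{\pi_2e}\in\mathcal R_2$. So $\kappa(\pi_1\mathcal E)\cap\mathcal P=0$. The image of $\pi_1\mathcal E$ in $Y/sY$ therefore has dimension at most $\nu_1-z_2$. By (B), elements of $sY$ reduce into $H'$. Consequently,

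$$
\dim D\le\nu_1-z_2+\dim(D\cap H'). \tag{12}
$$

*Step 3.* If $D\cap H'=0$, Eqs. (11) and (12) give $\rho_0+\rho_2+z_2\le\nu_1$. This suffices, since $d_2\le\rho_2$.

Otherwise, $\mathcal R_2$ contains $\iota(D\cap H')$ and its conjugate. Since $\dim\mathcal R_2\le2$, we have $\dim(D\cap H')=1$, $\dim\mathcal R_2=2$ and $\mathcal R_2\subset\iota D$. The term $\bar N_2$ can then be dropped from Eq. (11). This gives $\rho_0+2\le\nu_1-z_2+1$. The claim follows from $d_2\le1$. ∎

Lemma 3 and Eq. (10) give $\sigma_0+\sigma_1\ge z_0+z_1-\nu_1$. Adding the last inequality of Eq. (6) for $J=0$ and $J=1$, we find

$$
2(n_0+n_1)+z_0+z_1\le p_0+p_1-\nu_0 . \tag{13}
$$

The values of $p_0+p_1$ are 6, 5 and 4. This proves the bounds on $z_0$, the last statement of (c), and the necessity of (b) in Classes I and II.

**(6) Helicity one.**

Apply Eq. (7) in helicity zero to an element of $\omega_1$ that reduces into $\mathcal R_1$. By (A), we obtain $\mathcal R_1\subset\bar N_1+\iota^{-1}(\bar N_0\oplus\bar N_2)$. Hence $\rho_1\le\nu_0+\nu_2$, and

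$$
z_1=d_1+d_2\le\nu_0+\nu_2+\rho_2\le\min(p_0,q_0)+\min(p_2,q_2).
$$

The right side is 3 in Class II and 2 in Class III.

In Class I the value $z_1=4$ would require $\nu_0=2$. The part of $\bar\Omega_0$ coming from $v,w,a$ contains no isotropic plane. So $\bar N_0$ would contain a vector with nonzero $S$ component. Such a vector is not in the image of $\iota$, where the $S$ components of spins zero and two are equal. The bound on $\rho_1$ then improves by one. Thus $z_1\le3$ in Class I also.

**(7) Torsion-free connections.**

It remains to exclude $n_2=1$ together with $n_0+n_1=2$ in Class III. Suppose that this occurs. Since $2n_2\le p_2$, we have $p_2=2$, so $W$ was not replaced by $W^\perp$. Equation (6) and $\sigma_2\ge-\nu_2$ give $\nu_2=0$ and $r_2^+=r_2^-=1$.

If $\bar W_2\cap H'=0$, then $L_2=\omega_2$ and $z_2=2$, which contradicts $r_2^+=1$. By reality, $\bar W_2$ is therefore the spin-two plane of the hook. Thus $\mathcal R_2=0$ and $d_2=z_2=0$.

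Every inequality leading to Eq. (13) must be an equality. So $\nu_0=z_0=0$, $\rho_0=\nu_1$, $\dim W_1=2$, and $r_J^-=n_J$ for $J=0,1$. Equation (11) gives $D=\bar N_1$ and $\iota\bar N_1\subset\bar\Omega_0$. Hence $\bar N_1$ has no hook component.

Suppose that $\bar W_1\cap H'=0$, so that $L_1\subset\Omega$. Choose $y\in\omega_2$ with $0\ne\bar y\in H$. By Eq. (7), $y+n\in L_1$ for some $n\in N_1$. The table then forces $\bar n$ to have a nonzero component in $H$. This is a contradiction.

Therefore $\bar W_1$ is the spin-one plane of the hook. This gives $\nu_1=0$ and $n_1=n_0=1$. By (A), $\pi_0L_0\subset s\Omega_0$, so $\omega_0\subset L_0^*$. Since $z_0=0$ and $N=0$, we get $\omega_0\subset L_0$, and hence $\omega_0\subset s\Omega_0$. Thus $W_0=0$, which contradicts $n_0=1$. All the upper bounds are now proved.

## VII. Construction of the Spectra

We return to the original sign of $Q$ and allow $W$ to contain spin three.

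**Lemma 4.** *Any subspaces $W_J\subset U_J$ spanned by real vectors rational in $s$ arise from local tensor potentials for which $P(ik(s))$ has constant rank.*

*Proof.* The $W_J$ generate a subspace invariant under the little group. Lorentz transformations extend it to a covariant rational family $W(k)\subset V$. Consider the module of polynomial maps $f$ with $f(k)\in W(k)$. It is finitely generated, Lorentz invariant, and invariant under $f(k)\mapsto f(-k^*)^*$. So it is generated by a finite-dimensional real tensor representation. Take this as the space of potentials, and put $P(ik)f=f(k)$.

The cokernel of $P$ is a torsion-free module. It is therefore locally free outside a closed set of codimension at least two. That set is invariant under the complex Lorentz group, and every orbit other than $k=0$ has codimension one. Hence $P$ has constant rank for $k\ne0$. ∎

For these theories, $M$ consists near each point of all regular sections of $W$, modulo $N$. For $s\ne0$ the $u_J$ form a regular frame. The poles at $s\ne0$ can therefore be read from $\beta$ on the $W_J$.

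**(1) Massive particles.**

Split the Lorentz components into two groups, $V=V'\oplus V''$. Suppose that $V'$ has at least $n_J$ negative multiplets of spin $J$, and that $V''$ has at least $n_J$ positive ones. The following choices cover all maximal triples in (b), and hence all triples.

| Class | $(n_0,n_1,n_2)$, followed by the components of $V'$ |
|---|---|
| I | $(0,3,1)$: $v,t,S$; $\ (1,2,1)$: $w,t,S$; $\ (2,1,1)$: $w,a,t$ |
| II | $(0,2,1)$: $v,t$; $\ (1,1,1)$: $w,t$ |
| III | $(0,2,0)$: $v,S$; $\ (1,1,0)$: $w,S$; $\ (0,1,1)$: $v,t$; $\ (1,0,1)$: $w,t$ |

Fix $J\le2$ and a real constant $\beta$-orthonormal basis adapted to the splitting. For each desired mass $m$, choose a negative basis vector $e^-$ from $V'$ and a positive one $e^+$ from $V''$. Use different vectors for different particles. Put $f^\pm=e^-\pm e^+$. In the basis of $V'$, replace $e^-$ by

$$
e(s)=\tfrac12\big[f^++(1-s/m^2)f^-\big],\qquad \beta(e,e)=s/m^2-1 . \tag{14}
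$$

The new vectors are independent for all $s$. Their Gram matrix is diagonal, with exactly the desired zeros and signs.

We must still remove any poles at $s=0$. Put $\lambda=(1-s/m^2)^{1/2}$. The isometry $f^\pm\mapsto\lambda^{\pm1}f^\pm$ sends $e(s)$ to $\lambda e^-$. We approximate it by a polynomial isometry.

By Eq. (5), $\Omega_J$ has rank at least three. Adjoin a third basis vector to $f^\pm$. Up to an overall sign of the form, their real span is isometric to $\mathfrak{sl}_2(\mathbb R)$, with $f^\pm$ as root vectors. For a large integer $l$, let $x$ and $x'$ be the Taylor polynomials of $\lambda^{1/2}$ and $\lambda^{-1/2}$ through order $2l-1$. Then $xx'=1-s^{2l}y$ for a real polynomial $y$, and

$$
\begin{pmatrix}x&s^l\\-s^ly&x'\end{pmatrix}\in SL_2(\mathbb R[s]).
$$

Its adjoint action, extended by the identity, is a polynomial isometry of $\beta$. It agrees with the required isometry modulo $s^l$.

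Apply the product of these isometries, one for each particle, to the modified basis. Let $W_J$ be the span of the result. Include spin three in $W$ if $S$ belongs to $V'$. The Gram matrix is unchanged, so the poles at $s\ne0$ are exactly the prescribed ones. Moreover, $W_J$ agrees with the spin-$J$ part of $V'$ modulo $s^l$. For large $l$ this gives $L_h/sL_h=V'_h$ in every helicity. The form is nondegenerate on $V'$, so there is no pole at $s=0$. This completes the proof of (b).

**(2) Helicities zero and two.**

Choose constant real subspaces as follows.

- $W_0$ is spanned by the vectors $u_0$ of $v$ and $S$.
- $W_2$ is spanned by the vector $u_2$ of $S$ and one positive line in each hook.
- $N_1$ is spanned by one null line in each hook, and one null line in the spin-one plane of $S$ and $w$.
- $W_1=N_1$, except in Class I, where we adjoin the vector $u_1$ of $a$.

Then $\beta$ is positive semidefinite on $W$, with radical $N_1$. There are no poles at $s\ne0$. Neither $\bar W_1$ nor $\bar W_2$ contains a nonzero vector of $H'$.

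In helicity two, $L_2=\omega_2$ and the form is $24s\beta$. So $z_2=\dim W_2$, which is 3, 3 and 2 in the three classes.

In helicity one, $L_1\subset\Omega$. By the table of generators, each basis vector of $W_1\oplus W_2$ can be moved into $\Lambda_1$ by adding an element of $N_1$. Thus the form on $L_1$ modulo $N$ is nondegenerate at $s=0$.

In helicity zero, a vector $x+\iota x\in\bar W$ is null and so lies in $\bar N_1$. This forces $x=0$, and therefore $L_0\subset s\Omega$. Conversely, $s\omega_J\subset L_0+N$ for each $J$. For vectors and hooks this is immediate from the table. For $S$ it follows because $\Lambda_0$ contains $s(u_0+u_1+u_2)$ and $s(u_1+3u_2)$, and we can cancel $su_1$ using $N_1$. The form on $L_0$ modulo $N$ is thus $s$ times a positive matrix. Its rank gives $z_0=6$, 5 and 4.

**(3) Helicity one.**

Take the spin-one plane of a hook, or that of the pair $v,w$. Choose real null vectors $x,x'$ in it with $\beta(x,x')=1$. Let $W_1$ be spanned by $x+sx'$, and let $N$ be spanned by the null vector $\iota x$.

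Modulo $N$, the vector $x+sx'+\iota x$ generates $L_0$, and its projection generates $L_1$. By Eq. (8), their norms are $2$ and $4s$. There are no other poles, so this block contains exactly one photon. Using all available blocks gives $z_1=3$, 3 and 2. This completes the proof of (c), and of the Theorem. ∎

## VIII. Conclusion

The unmodified Einstein–Palatini action supports ghost-free massive and massless fields of spins zero, one and two, and no higher spin. We have found all its massive spectra and the maximal multiplicity of each massless helicity. In the torsion-free setting of [1], the ordinary scalar and the phantom can be replaced by four healthy massless scalars, at the cost in our example of two accompanying helicity-two fields. They can also be replaced by a massive scalar together with a massive vector. All these fields decouple from the minimally coupled standard model.

The Theorem concerns the quadratic action in flat spacetime. For spectra that include massless particles, we have obtained inequalities and individual maxima, but not the list of all combinations. We make no claim about the nonlinear consistency of the spin-two models. Additional massless gravitons, in particular, face known obstructions [19]. The vector and scalar models (i) and (ii) of Sect. IV are exact in curved spacetime and can be used directly in cosmology.

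## References

[1] K. Ghosh: Affine Connection and Quantum Theory. arXiv preprint (July 2024).

[2] K. Ghosh: Affine connections in quantum gravity and new scalar fields. Phys. Dark Univ. **26**, 100403 (2019); arXiv:1910.12633.

[3] S. Hojman, M. Rosenbaum, M. P. Ryan and L. C. Shepley: Gauge invariance, minimal coupling, and torsion. Phys. Rev. D **17**, 3141 (1978).

[4] R. T. Hammond: Torsion gravity. Rep. Prog. Phys. **65**, 599 (2002).

[5] T. S. Koivisto: On new variational principles as alternatives to the Palatini method. Phys. Rev. D **83**, 101501 (2011).

[6] J. Beltrán Jiménez, A. Golovnev, M. Karčiauskas and T. S. Koivisto: The bimetric variational principle for General Relativity. arXiv:1201.4018.

[7] V. Vitagliano, T. P. Sotiriou and S. Liberati: The dynamics of generalized Palatini theories of gravity. arXiv:1007.3937.

[8] R. Percacci and E. Sezgin: A new class of ghost and tachyon free metric affine gravities. arXiv:1912.01023.

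[9] W. Barker and C. Marzo: Particle spectra of general Ricci-type Palatini or metric-affine theories. arXiv:2402.07641.

[10] R. Percacci and E. Sezgin: Massive spin 3 and Metric-Affine Gravity. arXiv:2508.14211.

[11] R. Kollár and P. D. Miller: Graphical Krein signature theory and Evans–Krein functions. arXiv:1209.3185.

[12] V. V. Nikulin: Integral symmetric bilinear forms and some of their applications. Math. USSR Izv. **14**, 103 (1980).

[13] C. Rigouzzo and S. Zell: Coupling metric-affine gravity to the standard model and dark matter fermions. arXiv:2306.13134.

[14] A. Delhom: Minimal coupling in presence of non-metricity and torsion. arXiv:2002.02404.

[15] T. S. Koivisto and N. J. Nunes: Three-form cosmology. Phys. Lett. B **685**, 105 (2010).

[16] E. Álvarez, D. Blas, J. Garriga and E. Verdaguer: Transverse Fierz–Pauli symmetry. Nucl. Phys. B **756**, 148 (2006).

[17] E. Sezgin and P. van Nieuwenhuizen: New ghost-free gravity Lagrangians with propagating torsion. Phys. Rev. D **21**, 3269 (1980).

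[18] Y.-C. Lin, M. P. Hobson and A. N. Lasenby: Ghost and tachyon free Poincaré gauge theories: a systematic approach. arXiv:1812.02675.

[19] N. Boulanger, T. Damour, L. Gualtieri and M. Henneaux: Inconsistency of interacting, multi-graviton theories. Nucl. Phys. B **597**, 127 (2001).
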